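\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Sph}{{\mathbb S^{d-1}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mydiv}{div}
\DeclareMathOperator{\area}{area}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title[Szeg\H o--Weinberger inequality for log-concave densities]{The Szeg\H o--Weinberger inequality for all radial log-concave densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every radial log-concave density on Euclidean or hyperbolic space, the centered ball maximizes the fundamental tone (first nonzero Neumann eigenvalue) among all regions of given mass. The region need not be symmetric, and the density need satisfy no further hypothesis. We identify the cases of equality and give a quadratic stability estimate. For symmetric regions we also bound the harmonic mean of the low eigenvalues.

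The trial functions are those of Weinberger. The new ingredient is a comparison between centered and off-center balls: the mass a ball loses under a fixed translation, divided by the weighted perimeter of the centered ball, is nondecreasing in the radius.
\end{abstract}

\maketitle

\section{\bf Introduction}
A density $e^{-\varphi}$ on a region $\Omega$ gives rise to the weighted Laplacian $\Delta-\nabla\varphi\cdot\nabla$. Its first nonzero Neumann eigenvalue $\mu_1(\Omega)$ is the relaxation rate of the associated reflected diffusion, and $1/\mu_1(\Omega)$ is the Poincar\'e constant of the density restricted to $\Omega$. When the density is constant, the ball $\Omega^*$ with the volume of $\Omega$ satisfies
\[
\mu_1(\Omega)\leq\mu_1(\Omega^*).
\]
This is due to Szeg\H o \cite{S54} for simply connected plane regions and to Weinberger \cite{W56} in general. It holds in hyperbolic space as well; see \cite{AB95}.

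The purpose of this paper is to prove the same inequality for every density that is radial and log-concave, with $\Omega^*$ the \emph{centered} ball having the same mass as $\Omega$. Examples are the densities $e^{-|x|^p}$ for all $p\geq1$.

Weinberger's trial functions must be based at a point determined by $\Omega$, and in general this point is not the center of the density. For that reason, central symmetry of $\Omega$ has been a standing assumption in the weighted problem. Under it, Chiacchio and di Blasio \cite{CdB} treated the Gaussian density, and Brock, Chiacchio and di Blasio \cite{BCdB} treated a class of log-convex densities. Wang, Sun and Zhu \cite{WSZ} treated symmetric regions for radial log-concave densities on space forms, and bounded the harmonic mean of the low eigenvalues, under a structural hypothesis on the density. In Euclidean space their hypothesis says that $\varphi'(r)/r$ is nondecreasing, which excludes $e^{-|x|^p}$ for $p<2$.

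The symmetry assumption was removed for the Gaussian density in the recent preprint \cite{Gauss}. That work rests on the observation, which we also use, that Weinberger's argument does not require the density to be radial about the base point. To our knowledge the Gaussian is the only nonconstant density for which the inequality was known for arbitrary regions.

For a general log-concave density there is a second obstacle: the integrand produced by the trial functions need not be a decreasing function of the radius. It is only \emph{partially monotonic}, in the sense used by Chasman \cite{Chasman} for free plates. Partial monotonicity is enough to replace $\Omega$ by a ball about the base point, but it does not allow that ball to be moved back to the center. We accomplish the second step by combining an identity for the derivative of the integrand with a new geometric inequality for translated balls. Together they remove both the symmetry assumption and the structural hypothesis.

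Our result may be compared with the log-convex density theorem of Chambers \cite{Chambers}, which says that centered balls minimize weighted perimeter for every radial log-convex density. Here centered balls solve a spectral problem for every radial density of the opposite convexity.

\section{\bf Formulating the problem}
Let $X$ be either $\RR^d$ or the hyperbolic space $\HH^d$ of curvature $-1$, with $d\geq2$. We treat the two cases together by writing
\[
S(r)=\begin{cases} r&\text{in $\RR^d$,}\\ \sinh r&\text{in $\HH^d$,}\end{cases}
\qquad C(r)=S'(r).
\]
In both cases $(C/S)'=-1/S^2$. Fix a point $o\in X$ and put $\rho(x)=\dist(x,o)$. The open ball of radius $r$ about $y$ is $B(y,r)$, and $B_r=B(o,r)$. Unweighted volume and surface measure are denoted $dx$ and $dA$, and $|U|$ is the unweighted volume of a set $U$.

Throughout the paper,
\[
\varphi:[0,\infty)\to\RR\quad\text{is convex and nondecreasing.}
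\]
In $\RR^d$ this says exactly that $e^{-\varphi(|x|)}$ is log-concave. No smoothness is assumed. We write $\varphi'$ for the right derivative, which is nonnegative, nondecreasing and locally bounded. Put
\[
h=e^{-\varphi},\qquad dm=h(\rho(x))\,dx,\qquad W(r)=|\Sph|\,S(r)^{d-1}h(r).
\]
We call $m(\Omega)$ the \emph{mass} of $\Omega$. The total mass $m(X)$ may be finite or infinite. The function $W(r)$ is the weighted perimeter of $B_r$, and for almost every $r$,
\begin{equation}\label{logW}
\frac{W'}{W}=(d-1)\frac{C}{S}-\varphi'.
\end{equation}

For a nonempty open set $\Omega$ of finite mass, the \emph{fundamental tone} is
\begin{equation}\label{RQ}
\mu_1(\Omega)=\inf\left\{\frac{\int_\Omega|\nabla u|^2\,dm}{\int_\Omega u^2\,dm}:\ u\in H^1(\Omega,m),\ u\neq0,\ \int_\Omega u\,dm=0\right\}.
\end{equation}
When $\Omega$ is bounded and Lipschitz, this is the first eigenvalue after $\mu_0=0$ of the problem
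\begin{equation}\label{maineq}
-\Delta u+\varphi'(\rho)\nabla\rho\cdot\nabla u=\mu u\quad\text{in $\Omega$,}\qquad\frac{\partial u}{\partial n}=0\quad\text{on $\partial\Omega$.}
\end{equation}
The spectrum is then discrete, and we list it with multiplicity as $0=\mu_0\leq\mu_1\leq\mu_2\leq\cdots$.

\section{\bf Main results}
Let $\Omega\subset X$ be open, possibly unbounded, with $0<m(\Omega)<m(X)$. Define $R$ by $m(B_R)=m(\Omega)$.

\begin{thm}\label{thm1}
For every convex nondecreasing $\varphi$, we have
\[
\mu_1(\Omega)\leq\mu_1(B_R).
\]
If equality holds, then $\Omega$ agrees up to a null set with a ball $B(y,R)$, and either $y=o$ or $\varphi$ is constant on $[0,R+\rho(y)]$.
\end{thm}

The second alternative does occur, since in that case $B(y,R)$ and $B_R$ are congruent and carry the same constant density. When it is ruled out, the inequality is stable.

\begin{thm}\label{thm2}
If $\varphi$ is not constant on $[0,R]$, then there is a constant $c>0$, depending only on $X$, $\varphi$ and $R$, such that
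\[
\mu_1(B_R)-\mu_1(\Omega)\geq c\,m(\Omega\,\triangle\,B_R)^2.
\]
\end{thm}

Our last theorem shows that in $\RR^d$ and $\HH^d$, the harmonic mean inequality of \cite{WSZ} needs no structural hypothesis on the convex nondecreasing function $\varphi$.

\begin{thm}\label{thm3}
If $\Omega$ is bounded, Lipschitz, and invariant under the point reflection in $o$, then
\[
\sum_{k=1}^d\frac1{\mu_k(\Omega)}\geq\frac d{\mu_1(B_R)},\qquad\text{with equality if and only if $\Omega=B_R$.}
\]
\end{thm}

The argument is organized as follows.
\begin{itemize}
\item Section~\ref{secball} -- Identifying the fundamental mode of the centered ball.
\item Section~\ref{sectrial} -- Constructing the trial functions and proving partial monotonicity of the integrand.
\item Section~\ref{secgeom} -- Comparing centered and off-center balls.
\item Section~\ref{secproof} -- Proving Theorems~\ref{thm1} and~\ref{thm2}.
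\item Section~\ref{secmean} -- Proving Theorem~\ref{thm3}.
\end{itemize}

In more detail, Lemma~\ref{ballmode} supplies a radial profile, and Lemma~\ref{trialfcn} finds a base point $y$ at which the corresponding trial functions have mean zero. The resulting bound on $\mu_1(\Omega)$ involves the integral over $\Omega$ of a function $F$ of the distance to $y$. By Lemma~\ref{partialmon} we may pass from $\Omega$ to the ball $B(y,R)$.

The main step is to move $y$ to $o$. This is done in Lemma~\ref{translation}, by integrating the formula for $F'$ in Lemma~\ref{Fprime} against the mass lost under translation. The monotonicity needed there is Lemma~\ref{massloss}, whose proof is divided between Lemmas~\ref{signchange} and~\ref{pairing}.

\section{\bf The fundamental mode of the ball}\label{secball}
We use polar coordinates $(r,\theta)$ about $o$. Since the density is radial, $B_R$ has a basis of eigenfunctions $f(r)Y_l(\theta)$, where $Y_l$ is a spherical harmonic of degree $l$ and
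\begin{equation}\label{radialeq}
(Wf')'=\left(\frac{l(l+d-2)}{S^2}-\mu\right)Wf,\qquad f'(R)=0.
\end{equation}
The drift in \eqref{maineq} is bounded on $B_R$, so eigenfunctions are $C^1$ in the interior by $L^p$ elliptic regularity \cite[Chapter 9]{GT}. Together with \eqref{radialeq}, this shows that $f\in C^1[0,R]$, with $f'$ locally Lipschitz on $(0,R]$.

Let $\lambda$ be the lowest eigenvalue with $l=1$, and let $g$ be its radial part. That a fundamental mode can be taken odd is a known feature of even log-concave measures on $\RR^d$; see \cite{Klartag,BCE}. We include a direct proof that covers both geometries.

\begin{lemma}\label{ballmode} (Fundamental mode)
We have $\mu_1(B_R)=\dots=\mu_d(B_R)=\lambda$, and
\begin{equation}\label{lambdabound}
\lambda>\frac{d-1}{S(R)^2}.
\end{equation}
After a choice of sign, $g(0)=0$ and $g'>0$ on $(0,R)$.
\end{lemma}

\begin{proof}
The function $g$ minimizes the quotient
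\[
\int_0^R\Big((f')^2+\frac{d-1}{S^2}f^2\Big)W\,dr\Big/\int_0^Rf^2\,W\,dr.
\]
So does $|g|$, and thus we may assume $g\geq0$. At a zero of $g$ in $(0,R]$ the derivative would vanish too, which is impossible for a nontrivial solution of \eqref{radialeq}. Hence $g>0$ on $(0,R]$. Continuity of $g(r)\theta_1$ at $o$ gives $g(0)=0$.

The function $Wg'$ vanishes at $0$ and at $R$. Its derivative has the sign of $(d-1)S^{-2}-\lambda$, which is strictly decreasing and is positive near $0$. This sign must therefore change in $(0,R)$, proving \eqref{lambdabound}. It also follows that $Wg'$ first increases and then decreases, so that $g'>0$ on $(0,R)$.

Eigenvalues with $l\geq2$ exceed $\lambda$, since the potential in \eqref{radialeq} increases with $l$. It remains to exclude a radial eigenfunction $f$ with eigenvalue $\mu\in(0,\lambda]$. Suppose there is one, and put $P=Wf'$, so that $P'=-\mu Wf$ and $P(0)=P(R)=0$. After changing the sign of $f$ if necessary, we have $P>0$ on some interval $(r_0,r_1)$ with $P(r_0)=P(r_1)=0$.

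Let $H$ denote the right side of \eqref{logW}, and define
\[
Z=P'g-HPg-Pg'.
\]
This function is locally of bounded variation on $(0,R)$. We have
\[
P''=HP'-\mu P,\qquad g''+Hg'=\Big(\frac{d-1}{S^2}-\lambda\Big)g,\qquad -dH=\frac{d-1}{S^2}\,dr+d\varphi',
\]
and so, as measures,
\[
dZ=Pg\,\big(d\varphi'+(\lambda-\mu)\,dr\big).
\]
Thus $Z$ is nondecreasing on $(r_0,r_1)$. Its limit at $r_0$ is zero if $r_0=0$, and is $P'(r_0)g(r_0)\geq0$ otherwise. Its limit at $r_1$ is $P'(r_1)g(r_1)\leq0$. This last number is nonzero, because $f$ and $f'$ cannot both vanish at $r_1$. We have reached a contradiction.

Hence $\lambda=\mu_1(B_R)$, with the $d$ eigenfunctions $g(r)\theta_k$.
\end{proof}

\section{\bf Trial functions and partial monotonicity}\label{sectrial}
Extend $g$ by a constant:
\[
G(r)=\begin{cases}g(r)&\text{when $0\leq r\leq R$,}\\ g(R)&\text{when $r\geq R$.}\end{cases}
\]
Then $G$ is $C^1$, and $G$, $G'$ and $G/S$ are bounded. Define
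\[
F=(G')^2+\left(\frac{d-1}{S^2}-\lambda\right)G^2.
\]
Multiplying \eqref{radialeq} by $g$ and integrating, we find
\begin{equation}\label{Fzero}
\int_{B_R}F(\rho)\,dm=0.
\end{equation}

For a point $y\in X$, let $(r,\theta)$ now denote polar coordinates about $y$, and let $\theta_1,\dots,\theta_d$ be the components of $\theta$ in an orthonormal basis of the tangent space at $y$. Our trial functions are $u_k=G(r)\theta_k$. They are bounded and Lipschitz, and so belong to $H^1(\Omega,m)$. They satisfy
\begin{equation}\label{derivs}
u_k^2=G^2\theta_k^2,\qquad|\nabla u_k|^2=(G')^2\theta_k^2+\frac{G^2}{S^2}\big(1-\theta_k^2\big).
\end{equation}
The next lemma is Weinberger's centering argument \cite{W56}, in the energy-minimizing form developed by Laugesen \cite{Laugesen}.

\begin{lemma}\label{trialfcn} (Trial functions)
There is a point $y\in X$ such that $\int_\Omega u_k\,dm=0$ for all $k$. For this point,
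\begin{equation}\label{trialbound}
\big(\mu_1(\Omega)-\lambda\big)\int_\Omega G(r)^2\,dm\leq\int_\Omega F(r)\,dm.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma(r)=\int_0^rG$ and consider
\[
\Phi(y)=\int_\Omega\Big(\Gamma\big(\dist(x,y)\big)-\Gamma\big(\rho(x)\big)\Big)\,dm(x).
\]
The integrand is bounded in absolute value by $g(R)\rho(y)$. It is a $C^1$ function of $y$, because $G(0)=0$, and its gradient $-G(r)\theta$ is bounded. Hence $\Phi$ is $C^1$, with $\nabla\Phi(y)=-\int_\Omega G(r)\theta\,dm$.

By dominated convergence, $\Phi(y)/\rho(y)\to g(R)\,m(\Omega)>0$ as $\rho(y)\to\infty$. So $\Phi$ attains a minimum, and at a minimum point every $u_k$ has mean zero.

Now \eqref{RQ} gives $\mu_1(\Omega)\int_\Omega u_k^2\,dm\leq\int_\Omega|\nabla u_k|^2\,dm$. Summing over $k$ with the help of \eqref{derivs} yields \eqref{trialbound}.
\end{proof}

If $F$ were decreasing, Theorem~\ref{thm1} would follow quickly from the fact that off-center balls have less mass than centered ones; compare Anderson's inequality \cite{Anderson}. But $F$ need not be decreasing. For the density $e^{-|x|}$ on $\RR^d$, the power series solution of \eqref{radialeq} normalized by $g'(0)=1$ gives
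\[
g(r)=r+\frac{r^2}{d+1}+O(r^3),\qquad F(r)=d+2r+O(r^2),
\]
so that $F$ increases near the origin for every $R$. What holds in general is the partial monotonicity of \cite{Chasman}.

\begin{lemma}\label{partialmon} (Partial monotonicity)
We have $F(r)>F(R)$ for $0<r<R$, and $F(r)<F(R)$ for $r>R$. Moreover, for some $c_0>0$ depending only on $X$, $\varphi$ and $R$,
\[
|F(r)-F(R)|\geq c_0\min\{|r-R|,1\}\qquad\text{for all $r>0$.}
\]
\end{lemma}

\begin{proof}
Let $\kappa=\lambda-(d-1)S(R)^{-2}$, which is positive by \eqref{lambdabound}. Since $G'(R)=0$,
\[
F(r)-F(R)=G'(r)^2+(d-1)G(r)^2\left(\frac1{S(r)^2}-\frac1{S(R)^2}\right)+\kappa\big(G(R)^2-G(r)^2\big).
\]
For $r<R$ all three terms are positive. For $r>R$ the first and third vanish and the second is negative. The quantitative bound comes from the second term when $r\geq R/2$, and from the third when $r\leq R/2$.
\end{proof}

In place of a sign for $F'$, we will use the following formula.

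\begin{lemma}\label{Fprime} (Derivative of the integrand)
Almost everywhere on $(0,R)$,
\[
F'=\frac2W\big(W(G')^2\big)'-2(d-1)\frac{CG^2}{S^3}.
\]
\end{lemma}

\begin{proof}
Differentiating $F$ and using \eqref{radialeq}, we obtain
\[
F'=2G'G''+2G'\,\frac{(WG')'}W-2(d-1)\frac{CG^2}{S^3}.
\]
The first two terms add up to $2W^{-1}\big(W(G')^2\big)'$.
\end{proof}

\section{\bf Comparing centered and off-center balls}\label{secgeom}
This section is purely geometric. Fix a point $y\neq o$, and write $t=\rho(y)$. The mass that a ball of radius $r$ loses when its center is moved from $o$ to $y$ is
\[
L(r)=m(B_r)-m\big(B(y,r)\big).
\]
The function $L$ is $C^1$, with $L(r)=O(r^d)$ as $r\to0$. Its derivative $L'(r)$ is the difference of the weighted perimeters of the two balls.

\begin{lemma}\label{massloss} (Monotonicity of the mass loss)
The function $L/W$ is nonnegative and nondecreasing on $(0,\infty)$.
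\end{lemma}

\begin{rmk}
Convexity of $\varphi$ is the natural hypothesis here. For a smooth density on $\RR^d$, Taylor expansion gives $L(r)/W(r)=t^2\varphi'(r)/(2d)+o(t^2)$ as $t\to0$. So the conclusion of the lemma, for all $y$, forces $\varphi'$ to be nonnegative and nondecreasing.
\end{rmk}

For the rest of the section we fix $r>0$ and put
\[
K=\varphi'(r),\qquad H_0=(d-1)\frac{C(r)}{S(r)}.
\]
We compare the two balls of radius $r$ by intersecting each with the centered ball $B_s$. For $s>0$, let
\begin{align*}
v(s)&=|B_r\cap B_s|-|B(y,r)\cap B_s|,\\
a(s)&=\area(\partial B_r\cap B_s)-\area\big(\partial B(y,r)\cap B_s\big).
\end{align*}
These are unweighted quantities. Because $B_r$ and $B(y,r)$ are congruent, we have
\begin{equation}\label{va}
\begin{aligned}
v(s)&=|B_s\setminus B(y,r)|,& a(s)&=-\area\big(\partial B(y,r)\cap B_s\big)&&\text{if $s\leq r$,}\\
v(s)&=|B(y,r)\setminus B_s|,& a(s)&=\area\big(\partial B(y,r)\setminus B_s\big)&&\text{if $s>r$.}
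\end{aligned}
\end{equation}
In particular $v\geq0$, and both $v$ and $a$ vanish for $s>r+t$.

If $f$ is locally Lipschitz on $[0,\infty)$ and $T>r+t$, then on both closed balls we have $f(\rho)=f(T)-\int_0^Tf'(s)1_{\{\rho<s\}}\,ds$. Fubini's theorem therefore gives
\begin{equation}\label{layer}
\begin{aligned}
\int_{B_r}f(\rho)\,dx-\int_{B(y,r)}f(\rho)\,dx&=-\int_0^\infty f'v\,ds,\\
\int_{\partial B_r}f(\rho)\,dA-\int_{\partial B(y,r)}f(\rho)\,dA&=-\int_0^\infty f'a\,ds.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{massloss}]
Taking $f=h$ in \eqref{layer}, we find
\begin{equation}\label{Lformula}
L(r)=\int_0^\infty\varphi'h\,v\,ds,\qquad L'(r)=\int_0^\infty\varphi'h\,a\,ds.
\end{equation}
The first formula shows that $L\geq0$. Since $L/W$ is locally Lipschitz, by \eqref{logW} it is enough to prove that
\begin{equation}\label{goal}
L'(r)-H_0L(r)+KL(r)\geq0.
\end{equation}

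Put $e=a-H_0v$. Lemma~\ref{signchange} below shows that $e(s)\leq0$ for $s\leq r$ and $e(s)\geq0$ for $s>r$. By convexity, $\varphi'(s)-K$ has the same sign pattern. Hence $\varphi'e\geq Ke$ everywhere, and
\begin{align*}
L'(r)-H_0L(r)+KL(r)&=\int_0^\infty\varphi'h\,e\,ds+KL(r)&&\text{by \eqref{Lformula}}\\
&\geq K\left(\int_0^\infty h\,e\,ds+L(r)\right).
\end{align*}
We have $K\geq0$, and the quantity in parentheses is nonnegative by Lemma~\ref{pairing} below. This proves \eqref{goal}.
\end{proof}

The first of the two remaining lemmas does not involve the density at all.

\begin{lemma}\label{signchange} (Sign change)
We have $a(s)\leq H_0v(s)$ for $s\leq r$, and $a(s)\geq H_0v(s)$ for $s>r$.
\end{lemma}

\begin{proof}
For $s\leq r$, formula \eqref{va} gives $a\leq0\leq v$. So suppose $s>r$.

Let $\ell$ be the complete geodesic through $o$ and $y$. Write $z(x)$ for the distance from $x$ to $\ell$, and $\zeta(x)$ for the signed distance along $\ell$ from $o$ to the point of $\ell$ nearest to $x$. Consider the smooth vector field
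\[
Y=\frac{S(z)}{C(z)}\nabla z.
\]
In $\RR^d$ this is simply the component of $x-o$ perpendicular to $\ell$. We need three properties of $Y$.
\begin{enumerate}
\item In cylindrical coordinates about $\ell$ the volume density is $S(z)^{d-2}C(z)$. Hence
\[
\mydiv Y=\frac{(S^{d-1})'(z)}{S(z)^{d-2}C(z)}=d-1.
\]
\item On the closure of $B(y,r)$ we have $z\leq r$, and so $|Y|\leq S(r)/C(r)$.
\item We have $\rho^2=z^2+\zeta^2$ in $\RR^d$, and $\cosh\rho=\cosh z\cosh\zeta$ in $\HH^d$. So $\rho$ increases with $z$ when $\zeta$ is fixed, which means $Y\cdot\nabla\rho\geq0$.
\end{enumerate}

Apply the divergence theorem on $U=B(y,r)\setminus\overline{B_s}$. On the part of $\partial U$ that lies in $\partial B_s$, the outward normal is $-\nabla\rho$, and so the flux of $Y$ is nonpositive by (3). The rest of $\partial U$ lies in $\partial B(y,r)\setminus B_s$, which has area $a(s)$. By (1) and (2),
\[
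(d-1)\,v(s)=\int_U\mydiv Y\,dx\leq\frac{S(r)}{C(r)}\,a(s),
\]
as desired.
\end{proof}

The second lemma uses only that the density is nonincreasing.

\begin{lemma}\label{pairing} (Reflection)
We have
\[
\int_0^\infty h\,(a-H_0v)\,ds+L(r)\geq0.
\]
\end{lemma}

\begin{proof}
Let $y_\tau$, for $0\leq\tau\leq t$, be the unit speed geodesic from $o$ to $y$. For a Lipschitz function $f$ on $[0,\infty)$, put
\[
V_f(\tau,r)=\int_{B(y_\tau,r)}f(\rho)\,dx,\qquad\text{so that}\qquad\partial_rV_f(\tau,r)=\int_{\partial B(y_\tau,r)}f(\rho)\,dA.
\]
Choose $f(s)=-\int_0^sh$, which is $C^1$ with $f'=-h$, and define
\[
\Psi(\tau)=\partial_rV_f(\tau,r)-H_0V_f(\tau,r)+V_h(\tau,r).
\]
By \eqref{layer}, the quantity in the lemma equals $\Psi(0)-\Psi(t)$. We must show $\Psi(t)\leq\Psi(0)$.

Use polar coordinates $(r,\theta)$ about $y_\tau$, and let $\xi\in[-1,1]$ be the component of $\theta$ in the direction of motion of $y_\tau$. The distance $\rho$ from $o$ to the point $(r,\theta)$ is given by
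\begin{equation}\label{cosines}
\begin{aligned}
\rho^2&=r^2+\tau^2+2r\tau\xi&&\text{in $\RR^d$,}\\
\cosh\rho&=\cosh r\cosh\tau+\xi\sinh r\sinh\tau&&\text{in $\HH^d$.}
\end{aligned}
\end{equation}
As $\tau$ increases, the sphere $\partial B(y_\tau,r)$ moves with normal velocity $\xi$. Hence
\begin{equation}\label{Vdiff}
V_f(t,r)-V_f(0,r)=\int_0^tS(r)^{d-1}\int_\Sph\xi f(\rho)\,d\theta\,d\tau,
\end{equation}
and the same formula holds with $h$ in place of $f$.

We may differentiate \eqref{Vdiff} with respect to $r$ under the integral sign, because $|\partial_r\rho|\leq1$ and $\rho$ is differentiable in $r$ whenever $\xi\neq-1$. Differentiating the factor $S(r)^{d-1}$ produces $H_0$ times \eqref{Vdiff}, and this cancels the middle term of $\Psi$. We are left with
\begin{equation}\label{Psidiff}
\Psi(t)-\Psi(0)=S(r)^{d-1}\int_0^t\int_\Sph\xi\,h(\rho)\,(1-\partial_r\rho)\,d\theta\,d\tau.
\end{equation}

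Fix $\tau>0$ and $0<\xi<1$. We compare the values of $h(\rho)(1-\partial_r\rho)$ at $\xi$ and at $-\xi$. By \eqref{cosines}, $\rho$ is larger at $\xi$, and so $h(\rho)$ is no larger there.

Next, write $\partial_r\rho=\cos\alpha$, where $\alpha\in(0,\pi)$ is the angle at the point $(r,\theta)$ in the triangle it forms with $o$ and $y_\tau$. Differentiation of \eqref{cosines} and the law of sines give
\[
S(\rho)\cos\alpha=S(r)C(\tau)+\xi\,C(r)S(\tau),\qquad S(\rho)\sin\alpha=S(\tau)\sqrt{1-\xi^2}.
\]
Dividing, we see that $\cot\alpha$ is larger at $\xi$ than at $-\xi$. Thus $1-\partial_r\rho$ is smaller at $\xi$.

Both factors are nonnegative, and so their product is no larger at $\xi$ than at $-\xi$. The measure $d\theta$ is invariant under the reflection $\xi\mapsto-\xi$. Therefore the inner integral in \eqref{Psidiff} is nonpositive, which completes the proof.
\end{proof}

\section{\bf Proof of the isoperimetric inequality}\label{secproof}
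One more lemma is needed. It shows that the integral
\[
J(y)=\int_{B(y,R)}\Big(F\big(\dist(x,y)\big)-F(R)\Big)\,dm(x)
\]
is largest at the center, even though $F$ need not be monotonic. We keep the notation $L$ of the previous section, with $L\equiv0$ when $y=o$.

\begin{lemma}\label{translation} (Translation)
For every $y\in X$,
\[
J(o)-J(y)\geq2(d-1)\int_0^R\frac{CG^2}{S^3}\,L\,dr\geq0.
\]
\end{lemma}

\begin{proof}
Using polar coordinates about $o$ and about $y$, we have
\[
J(o)-J(y)=\int_0^R\big(F-F(R)\big)L'\,dr.
\]
Let $0<\varepsilon<R$. The functions $F$ and $G'$ are bounded, $G'(R)=0$, and $L(\varepsilon)=O(\varepsilon^d)$. Integrating by parts twice and using Lemma~\ref{Fprime}, we obtain
\begin{align*}
\int_\varepsilon^R\big(F-F(R)\big)L'\,dr&=-\int_\varepsilon^RF'L\,dr+O(\varepsilon^d)\\
&=-2\int_\varepsilon^R\big(W(G')^2\big)'\,\frac LW\,dr+2(d-1)\int_\varepsilon^R\frac{CG^2}{S^3}L\,dr+O(\varepsilon^d)\\
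&=2\int_\varepsilon^RW(G')^2\Big(\frac LW\Big)'dr+2(d-1)\int_\varepsilon^R\frac{CG^2}{S^3}L\,dr+O(\varepsilon^d).
\end{align*}
Both integrands in the last line are nonnegative by Lemma~\ref{massloss}. Discard the first integral and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take the point $y$ of Lemma~\ref{trialfcn}, and write $r=\dist(x,y)$ in integrals over $X$. Since $m(\Omega)=m(B_R)$, equation \eqref{Fzero} says that $F(R)\,m(\Omega)=-J(o)$. Hence
\begin{align*}
\int_\Omega F(r)\,dm&=\int_\Omega\big(F(r)-F(R)\big)\,dm-J(o)\\
&=J(y)-J(o)-\int_{\Omega\triangle B(y,R)}|F(r)-F(R)|\,dm&&\text{by Lemma~\ref{partialmon}.}
\end{align*}
Combining this with \eqref{trialbound} and Lemma~\ref{translation}, we arrive at
\begin{equation}\label{deficit}
\begin{aligned}
\big(\lambda-\mu_1(\Omega)\big)\int_\Omega G(r)^2\,dm\geq{}&\int_{\Omega\triangle B(y,R)}|F(r)-F(R)|\,dm\\
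&+2(d-1)\int_0^R\frac{CG^2}{S^3}L\,dr.
\end{aligned}
\end{equation}
The right side is nonnegative, and $\lambda=\mu_1(B_R)$ by Lemma~\ref{ballmode}. This proves the inequality.

If equality holds, then both terms on the right of \eqref{deficit} vanish. The first shows that $\Omega=B(y,R)$ up to a null set. The second shows that $L(R)=0$. Suppose $t=\rho(y)>0$. Taking $r=R$ in \eqref{va}, we have $v(s)>0$ for $R<s<R+t$, and so \eqref{Lformula} forces $\varphi'=0$ almost everywhere on that interval. Because $\varphi'$ is nonnegative and nondecreasing, $\varphi$ is constant on $[0,R+t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
All constants below are positive and depend only on $X$, $\varphi$ and $R$. The integral on the left of \eqref{deficit} is at most $g(R)^2m(B_R)$. By the triangle inequality, it suffices to bound the two terms on the right from below by constant multiples of
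\[
m\big(\Omega\,\triangle\,B(y,R)\big)^2\qquad\text{and}\qquad m\big(B(y,R)\,\triangle\,B_R\big)^2,
\]
respectively.

For the first term, put $\beta=m(\Omega\,\triangle\,B(y,R))$, and note $\beta\leq2m(B_R)$ since $L(R)\geq0$. The density is bounded by $h(0)$, so there is a constant $c_1\geq m(B_R)$ such that the shell $\{|r-R|<\eta\}$ about $y$ has mass at most $c_1\eta$ whenever $\eta\leq1$. Choose $\eta=\beta/(2c_1)$. Then a part of $\Omega\,\triangle\,B(y,R)$ with mass at least $\beta/2$ lies outside the shell. By Lemma~\ref{partialmon}, the first term is at least $c_0\beta^2/(4c_1)$.

For the second term we may assume $t=\rho(y)>0$. Since $\varphi$ is not constant on $[0,R]$, there is a radius $R_0\in(0,R)$ with $\varphi'(R_0)>0$. Let
\[
\delta=(R-R_0)/2,\qquad\varepsilon=\min\{t,\delta\},
\]
and take $r\in[R-\delta,R]$ and $s\in[r-\varepsilon/4,r]$. Consider the points $x$ with $s-\varepsilon/4<\rho(x)<s$ for which the angle at $o$ between $x$ and $y$ is at least $2\pi/3$. Distance from $x$ is convex along the geodesic from $o$ to $y$, with initial derivative at least $1/2$. Therefore
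\[
\dist(x,y)\geq\rho(x)+t/2>r.
\]
These points thus lie in $B_s\setminus B(y,r)$, and they fill a volume of at least $c_2\varepsilon$. So $v(s)\geq c_2\varepsilon$. We also have $\varphi'(s)h(s)\geq\varphi'(R_0)h(R)$, and hence \eqref{Lformula} gives $L(r)\geq c_3\varepsilon^2$ for all $r\in[R-\delta,R]$.

The second term of \eqref{deficit} is therefore at least $c_4\varepsilon^2$. Finally, $m(B(y,R)\,\triangle\,B_R)\leq c_5\varepsilon$, which completes the proof.
\end{proof}

\section{\bf Harmonic mean for symmetric regions}\label{secmean}
For constant density, the inequality of Theorem~\ref{thm3} was conjectured in $\RR^d$ by Ashbaugh and Benguria \cite{AB93} and proved, with no symmetry assumption, by He, Li and Tang \cite{HLT}. We use the choice of coordinate axes from \cite{AB93}. We then weight the trial functions so that the integrand is constant on $\partial B_R$, after which partial monotonicity finishes the proof.

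\begin{proof}[Proof of Theorem~\ref{thm3}]
Write $\mu_k=\mu_k(\Omega)$. We may assume $\mu_1>0$, since otherwise the sum is infinite. Base the trial functions at $y=o$. By symmetry of $\Omega$, the function $G(r)\,\theta\cdot e$ has mean zero for every vector $e$.

Choose orthonormal vectors $e_d,e_{d-1},\dots,e_1$ in that order, so that $u_k=G(r)\,\theta\cdot e_k$ is orthogonal to the first $k-1$ nonconstant eigenfunctions of $\Omega$. This is possible because $e_k$ is subject to only $(k-1)+(d-k)=d-1$ linear conditions. Then
\begin{equation}\label{flag}
\int_\Omega\big(|\nabla u_k|^2-\mu_ku_k^2\big)\,dm\geq0,\qquad k=1,\dots,d.
\end{equation}
Define
\[
b=\frac1{S(R)^2},\qquad p_k=\frac1{\mu_k+b},\qquad p_*=\sum_{k=1}^dp_k,\qquad p(\theta)=\sum_{k=1}^dp_k\theta_k^2.
\]
We claim that $p_*>d/(\lambda+b)$ unless $\Omega=B_R$.

Suppose $p_*\leq d/(\lambda+b)$. Then $bp_*<1$ by \eqref{lambdabound}. Using \eqref{derivs} and $p_k\mu_k=1-bp_k$, we compute
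\begin{align*}
N&:=\sum_{k=1}^dp_k\big(|\nabla u_k|^2-\mu_ku_k^2\big)\\
&\phantom{:}=p(\theta)(G')^2+\big(p_*-p(\theta)\big)\Big(\frac1{S^2}-b\Big)G^2-(1-bp_*)G^2.
\end{align*}
Here $0<p(\theta)<p_*$. Thus $N$ is strictly greater than the constant $-(1-bp_*)g(R)^2$ when $0<r<R$, and strictly less than it when $r>R$. Since $m(\Omega)=m(B_R)$, it follows from \eqref{flag} that
\begin{align*}
0\leq\int_\Omega N\,dm\leq\int_{B_R}N\,dm&=\frac1d\sum_{k=1}^dp_k(\lambda-\mu_k)\int_{B_R}G^2\,dm\\
&=\frac{(\lambda+b)p_*-d}{d}\int_{B_R}G^2\,dm\leq0.
\end{align*}
Equality must hold throughout, and so $\Omega$ and $B_R$ agree up to a null set. As $\Omega$ is Lipschitz, $\Omega=B_R$. This proves the claim.

Now $1/\mu_k=p_k/(1-bp_k)$, and the function $p\mapsto p/(1-bp)$ is convex and strictly increasing on $(0,1/b)$. By Jensen's inequality and the claim, $\sum_k1/\mu_k>d/\lambda$ unless $\Omega=B_R$. For $\Omega=B_R$ we have equality by Lemma~\ref{ballmode}.
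\end{proof}

\section{\bf Further Directions}
We close with two questions that our argument does not answer.

\subsection*{Harmonic mean without symmetry}
For the Gaussian density, a harmonic mean bound without symmetry is proved in \cite{Gauss}. We do not know whether the symmetry assumption can be dropped from Theorem~\ref{thm3} for all radial log-concave densities. The integrand $N$ depends on $\theta$ as well as $r$, and so Lemma~\ref{massloss} does not control its behavior under translation.

\subsection*{The sphere}
For constant density, geodesic balls are extremal among regions contained in a hemisphere \cite{AB95}. It is natural to ask whether Theorem~\ref{thm1} holds on the hemisphere too. The vector field of Lemma~\ref{signchange} has a spherical analogue, namely $\tan z\,\nabla z$, but the reflection argument of Lemma~\ref{pairing} would need to be modified for balls that cross the equator.

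\end{document}
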